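\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{A Fujimoto-type Bound for the Omitted Normals of Complete\\
Hypersurfaces with Vanishing $\sigma_{n-1}$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^n\subset\Rr^{n+1}$ be a complete immersed hypersurface with
$\sigma_{n-1}=0$ whose principal curvatures lie in the closed G\aa rding
cone, and suppose that $\sigma_{n-2}$ grows sublinearly. We prove that
either $M$ is a cylinder, or the set $E$ omitted by its Gauss map satisfies
\[
\Hm^{n-2}(E)\leq\frac{n^2}{2(n-1)}\,|\Sn^{n-2}|.
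\]
For $n=2$ the growth condition is automatic, and this is Fujimoto's
four-point theorem. For $n=3$ we show that a complete scalar-flat
hypersurface of $\Rr^4$ with bounded mean curvature is a cylinder over a
plane curve or omits a set of length at most $9\pi/2$. We also prove an
interior estimate for the Gauss--Kronecker curvature.
\end{abstract}

\section{Introduction}

Let $X:M^n\to\Rr^{n+1}$, $n\geq2$, be a smooth connected immersed
hypersurface with unit normal $N$, induced metric $g$, and shape operator
$A$ defined by $dN=dX\circ A$. We write $\sigma_j$ for the elementary
symmetric functions of the principal curvatures $\kappa_1,\ldots,\kappa_n$,
with $\sigma_0=1$, $H=\sigma_1$ and $K=\sigma_n$. We call $M$
\emph{admissible} if
\begin{equation}
\sigma_{n-1}=0,\qquad \sigma_1,\ldots,\sigma_{n-2}\geq0.
\label{eq:adm}
\end{equation}
The inequalities select the G\aa rding branch of the equation, on which it
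is degenerate elliptic. Admissible surfaces in $\Rr^3$ are the minimal
surfaces. Admissible hypersurfaces in $\Rr^4$ are the scalar-flat ones with
$H\geq0$. The question studied here is how large the omitted set
$\Sn^n\setminus N(M)$ can be when $M$ is complete.

For $n=2$ the answer is classical. Nirenberg conjectured that the Gauss
image of a complete nonflat minimal surface is dense. Osserman proved this,
and later showed that the omitted set has capacity zero
\cite{Osserman59,Osserman61}. Xavier showed that it has at most six points
\cite{Xavier}. Fujimoto obtained the optimal number four, together with a
curvature estimate \cite{Fujimoto}.

For minimal hypersurfaces of high dimension even density fails, as the
entire graphs of Bombieri, De Giorgi and Giusti show \cite{BDG}. The equation
$\sigma_{n-1}=0$ is another extension of the minimal surface equation, and
it keeps the property of being linear in the Gauss parametrization.
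Hounie and Leite developed its maximum principle and studied two-ended
scalar-flat hypersurfaces \cite{HL95,HL99}. Alencar, do Carmo and Elbert
related its stability to the Gauss image, and asked whether a complete
stable scalar-flat hypersurface of $\Rr^4$ can have $K\neq0$ everywhere
\cite{ACE}. Under volume growth assumptions, Silva Neto excluded the case
$-K/H^3\geq c>0$ \cite{SilvaNeto}, and Alencar, do Carmo and Silva Neto the
case $|K|\geq c>0$ \cite{ACS}. Both papers also exclude graphs satisfying
their curvature conditions. We know of no previous analogue of the theorems
of Osserman, Xavier or Fujimoto for this equation when $n\geq3$.

We prove such an analogue in every dimension, under a pointwise growth
condition on $\sigma_{n-2}$. We assume nothing about volume growth,
topology, properness or the zeros of $K$. Normalize Hausdorff measure to
agree with area on submanifolds, and put
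\[
\Lambda_n:=\frac{n^2}{2(n-1)}\,|\Sn^{n-2}|,
\qquad\text{so that}\qquad
\Lambda_2=4,\quad \Lambda_3=\frac{9\pi}{2}.
\]
Intrinsic balls of $M$ are denoted by $B_R(p)$.

\begin{theorem}\label{thm:main}
Let $M^n\subset\Rr^{n+1}$ be complete and admissible. Assume that, for some
$o\in M$,
\begin{equation}
\liminf_{R\to\infty}\ \frac1R\,\sup_{B_R(o)}
\frac{\sigma_{n-2}}{1+|K|^{(n-2)/n}}=0.
\label{eq:growth}
\end{equation}
Then either
\[
\Hm^{n-2}\bigl(\Sn^n\setminus N(M)\bigr)\leq\Lambda_n,
\]
or $K\equiv0$, $A\geq0$, and $M$ is a cylinder $M'\times\Rr^2$.
\end{theorem}

In particular, unless $M$ is a cylinder, its Gauss image is dense and the
omitted set has Hausdorff dimension at most $n-2$. Thus every complete
admissible graph or multigraph satisfying \eqref{eq:growth} is a cylinder.
Condition \eqref{eq:growth} holds whenever the second fundamental form is
bounded, and it always holds for $n=2$.

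Theorem~\ref{thm:main} follows from a local estimate, which for $n=2$ is
Fujimoto's bound $|K(p)|\leq CR^{-2}$.

\begin{theorem}\label{thm:estimate}
Let $E\subset\Sn^n$ be a Borel set with $\Hm^{n-2}(E)>\Lambda_n$. Let $M$ be
admissible with $N(M)\cap E=\emptyset$. Suppose that the closed ball
$\overline B_R(p)$ is compact and that
\[
\sigma_{n-2}\leq a|K|^{(n-2)/n}+b\qquad\text{on }B_R(p)
\]
for some constants $a,b\geq0$. Then, with $C$ depending only on $n$ and $E$,
\[
|K(p)|^{1/n}\leq C\left(\frac{1+a}{R}+\Bigl(\frac bR\Bigr)^{1/(n-1)}\right).
\]
\end{theorem}

The proof has three steps. Let $\Delta$ be the Laplacian of the metric
pulled back by the Gauss map. A spherical form of an inequality of Lewy
\cite{Lewy} and Gleason--Wolff \cite{GW} gives
\[
\Delta\log|K|\geq-n^2\qquad\text{where }K\neq0.
\]
Next, the size of $E$ allows us to construct a function $U\geq0$ off $E$ with
\[
\Delta U\geq\frac{n^2}{2}+\delta e^{2U}.
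\]
It plays the role of the negatively curved metric in Ahlfors' method
\cite{Ahlfors}. Finally we apply a cutoff argument in the manner of
Cheng--Yau \cite{ChengYau} to $e^{2U}|K|$. A bound for this function does
not bound the curvature of $M$. It does bound the principal curvatures from
below, so a suitable parallel hypersurface has bounded curvature, and we
build the cutoff there.

For $n=3$ the sign condition in \eqref{eq:adm} can be dropped at the price
of slower growth.

\begin{theorem}\label{thm:scalar}
Let $M^3\subset\Rr^4$ be a complete oriented immersed hypersurface with zero
scalar curvature, and let $r$ be the distance from a fixed point. Assume
that either
\begin{enumerate}
\item[(i)] $H\geq0$ and $H/(1+|K|^{1/3})=o(r)$, or
\item[(ii)] $|H|=o(r^{1/2})$.
\end{enumerate}
If the Gauss map omits a set of length greater than $9\pi/2$, for instance
an open set or three great circles, then $M$ is a cylinder over a plane
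curve.
\end{theorem}

For $n\geq3$ these results are conditional. We have not removed the growth
assumptions, we do not know whether $\Lambda_n$ is optimal, and we do not
settle the stability question of \cite{ACE}.

Section~2 contains the determinant inequality, the barrier and the maximum
principle. Theorems~\ref{thm:estimate} and~\ref{thm:main} are proved in
Section~3. Section~4 treats the scalar-flat case and discusses examples.

\section{Preliminaries}

Throughout this section $M$ satisfies $\sigma_{n-1}=0$, and
$\Omega=\{K\neq0\}$.

\subsection{Algebraic facts and the Gauss parametrization}

\begin{lemma}\label{lem:cone}
If $M$ is admissible, then $K\leq0$ and $\kappa_i\geq-|K|^{1/n}$ for all
$i$. At each point of $\Omega$ exactly one principal curvature is negative.
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, the polynomial
\[
P(t)=\prod_i(t+\kappa_i)=t^n+\sigma_1t^{n-1}+\cdots+\sigma_{n-1}t+K
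\]
satisfies $P'(t)>0$ and $P(t)\geq t^n+K$ for $t>0$. If $K\geq0$, it has no
positive root, so all $\kappa_i\geq0$. Then $\sigma_{n-1}=0$ forces $K=0$.
If $K<0$, it has exactly one positive root. This root is simple and is at
most $|K|^{1/n}$.
\end{proof}

On $\Omega$ the Gauss map is a local diffeomorphism. Let
$\gamma=N^*g_{\Sn^n}$, with connection $\nabla$ and Laplacian $\Delta$. Put
$B=A^{-1}$, with eigenvalues $r_i=1/\kappa_i$. Since
$\sigma_{n-j}(A)=K\sigma_j(B)$, we have
\begin{equation}
\tr B=0,\qquad |K|\,|B|^2=2|\sigma_{n-2}|.
\label{eq:B}
\end{equation}
The support function $h=\langle X,N\rangle$ satisfies $B=\nabla^2h+h\gamma$.
Hence the covariant derivative $B_{ijk}$ is totally symmetric, and it is
trace free by \eqref{eq:B}. Commuting derivatives on the unit sphere gives
\begin{equation}
\Delta B=\nabla^2\tr B+nB-(\tr B)\gamma=nB.
\label{eq:simons}
\end{equation}
From $dX=dN\circ B$ we also obtain
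\begin{equation}
\Delta X=dN(\operatorname{div}B)-(\tr B)N=0,\qquad \Delta N=-nN.
\label{eq:harmonic}
\end{equation}

The next lemma is the spherical version of the superharmonicity of the
logarithm of the Hessian determinant \cite{Lewy,GW}. We include a proof.

\begin{lemma}\label{lem:det}
At every point of $\Omega$ where exactly one principal curvature is
negative,
\begin{equation}
\Delta\log|K|\geq-n^2.
\label{eq:det}
\end{equation}
\end{lemma}

\begin{proof}
Diagonalize $B$ at the point in a $\gamma$-orthonormal frame. Since
$|K|=|\det B|^{-1}$, equation \eqref{eq:simons} gives
\[
\Delta\log|K|=-n^2+\mathcal E,\qquad
\mathcal E=\sum_{i,j,k}\frac{B_{ijk}^2}{r_ir_j}.
\]
Order the eigenvalues so that $r_n<0$, and put $p_i=r_i/|r_n|$ for $i<n$.
Then $p_i>0$ and $\sum_{i<n}p_i=1$. Grouping the terms by the number of
distinct indices,
\[
\mathcal E=2\sum_{i<j<k}\frac{r_i+r_j+r_k}{r_ir_jr_k}B_{ijk}^2
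+\sum_k\mathcal E_k,
\qquad
\mathcal E_k=\frac{B_{kkk}^2}{r_k^2}
+\sum_{i\neq k}\Bigl(1+\frac{2r_i}{r_k}\Bigr)\frac{B_{iik}^2}{r_i^2}.
\]
The coefficients in the first sum are positive when $k<n$. When $k=n$ they
are nonnegative, because $r_i+r_j+r_n\leq0$ and $r_ir_jr_n<0$.

Now fix $k$ and set $y_i=B_{iik}/r_i$. The identity $\sum_iB_{iik}=0$ reads
$y_n=\sum_{i<n}p_iy_i$. For $k=n$, using
$(1-p_i)^2\geq\sum_{j<n,\,j\neq i}p_j^2$, we find
\[
\mathcal E_n=\sum_{i<n}(1-p_i)^2y_i^2+2\sum_{i<j<n}p_ip_jy_iy_j
\geq\sum_{i<j<n}(p_jy_i+p_iy_j)^2\geq0.
\]
Let $k<n$. If $n=2$, then $\mathcal E_1=y_1^2-y_2^2=0$. If $n\geq3$, put
\[
p=p_k,\qquad q=1-p,\qquad z=\frac1q\sum_{i\neq k,n}p_iy_i,
\]
so that $y_n=py_k+qz$. By convexity,
$z^2\leq q^{-1}\sum_{i\neq k,n}p_iy_i^2\leq\sum_{i\neq k,n}y_i^2$. Therefore
\[
\mathcal E_k\geq y_k^2+\frac{1+q}{p}\,z^2-\frac{1+q}{p}\,(py_k+qz)^2
=\bigl(qy_k-(1+q)z\bigr)^2\geq0.
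\]
Thus $\mathcal E\geq0$.
\end{proof}

\subsection{A barrier on the sphere}

Put $m=n-2$, and let $\omega_m$ be the volume of the unit ball of $\Rr^m$,
with $\omega_0=1$. We use two standard facts about Hausdorff measure in
Euclidean space \cite[Theorems 8.13 and 6.2]{Mattila}. First, the
$\Hm^m$-measure of a Borel set is the supremum of the measures of its
compact subsets of finite measure. Second, if $\Hm^m(E_0)<\infty$, then
\begin{equation}
\limsup_{r\downarrow0}\frac{\Hm^m(E_0\cap\{|x-y|\leq r\})}{\omega_mr^m}\leq1
\qquad\text{for $\Hm^m$-almost every }y\in E_0.
\label{eq:density}
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $E\subset\Sn^n$ be a Borel set with $\Hm^m(E)>\Lambda_n$. There are a
compact set $F\subset E$, a constant $\delta>0$, and a smooth function
$U\geq0$ on $\Sn^n\setminus F$ such that
\[
\Delta_{\Sn^n}U\geq\frac{n^2}{2}+\delta e^{2U}.
\]
\end{lemma}

\begin{proof}
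We first choose a measure. Take a compact set $E_0\subset E$ with
$\Lambda_n<\Hm^m(E_0)<\infty$, and numbers $0<\theta_0<\theta<1$ with
$\theta_0\Hm^m(E_0)>\Lambda_n$. Let $D(x,r)$ denote the open geodesic ball
in $\Sn^n$. It lies in the Euclidean ball with the same center and radius.
By \eqref{eq:density} and inner regularity, there are $r_0\in(0,1)$ and a
compact set $F\subset E_0$ such that $\mu=\theta_0\Hm^m|_F$ satisfies
\[
\mu(F)>\Lambda_n,\qquad
\mu(D(y,r))\leq\theta\omega_mr^m\quad(y\in F,\ 0<r\leq2r_0).
\]
For $x\notin F$ write $\rho=\operatorname{dist}(x,F)$ and
$\mu_x(r)=\mu(D(x,r))$. Comparison with a ball centered at a nearest point
of $F$ gives
\begin{equation}
\mu_x(r)=0\quad(r\leq\rho),\qquad
\mu_x(r)\leq\theta\omega_m(r+\rho)^m\quad(\rho\leq r\leq r_0).
\label{eq:mux}
\end{equation}
In particular $\mu_x(r)\leq Cr^m$ for all $r$. In this proof $C$ denotes
constants independent of $x$.

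Next we define two potentials. Let
\[
c_n=\frac{n-1}{|\Sn^{n-2}|}
=\Bigl(\omega_m\int_0^\pi\sin^{n-1}t\,dt\Bigr)^{-1}.
\]
The second equality follows from $|\Sn^{n-1}|=2\pi\omega_m$ and
$|\Sn^n|=2\pi|\Sn^{n-2}|/(n-1)$. Put $f(r)=(2\sin\frac r2)^{-m-2\theta}$.
As a radial function on $\Sn^n$ it is integrable, since $\theta<1$. Let
$\bar f$ be its mean. Define $G_0,G_1$ on $(0,\pi]$ by
$G_0(\pi)=G_1(\pi)=0$ and
\[
G_0'(r)=-\frac{c_n}{\sin^{n-1}r}\int_r^\pi\sin^{n-1}t\,dt,
\qquad
G_1'(r)=\frac{1}{\sin^{n-1}r}\int_0^r(f-\bar f)\sin^{n-1}t\,dt.
\]
Both derivatives tend to zero at $\pi$. As radial functions, $G_0$ and $G_1$
are therefore smooth away from the pole, and there
$\Delta_{\Sn^n}G_0=c_n$ and $\Delta_{\Sn^n}G_1=f-\bar f$. Moreover,
\begin{equation}
0\leq-G_0'(r)\leq\frac{1+Cr}{\omega_mr^{m+1}},
\qquad
|G_1'(r)|\leq Cr^{1-m-2\theta}.
\label{eq:kernels}
\end{equation}
On $\Sn^n\setminus F$ set
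\[
U_j(x)=\int G_j(d(x,y))\,d\mu(y)=-\int_0^\pi G_j'(r)\mu_x(r)\,dr,
\qquad
I(x)=\int f(d(x,y))\,d\mu(y).
\]
Then $U_0\geq0$, and $|U_1|\leq C\int_0^\pi r^{1-2\theta}dr<\infty$. The
function $I$ has a positive lower bound, and
\begin{equation}
\Delta_{\Sn^n}U_0=c_n\mu(F)>\frac{n^2}{2},
\qquad
\Delta_{\Sn^n}U_1=I-\bar f\mu(F).
\label{eq:potentials}
\end{equation}

We claim that
\begin{equation}
e^{2U_0}\leq CI.
\label{eq:claim}
\end{equation}
Since $f(r)\geq r^{-m-2\theta}$, we have $\mu_x(r)\leq I(x)r^{m+2\theta}$.
Put
\[
r_1=I(x)^{-1/(2\theta)},\qquad r_2=\min\{r_0,\max\{r_1,\rho\}\},
\]
and split the integral for $U_0$ at $r_2$ and $r_0$. Because $\mu_x$
vanishes on $(0,\rho]$, the interval $(0,r_2)$ contributes at most
$CI\int_0^{r_1}r^{2\theta-1}dr\leq C$. The interval $(r_0,\pi)$ contributes
at most $C$. If $r_2<r_0$, then $r_2\geq\rho$ and $r_2\geq r_1$. By
\eqref{eq:mux} and \eqref{eq:kernels}, the remaining interval then
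contributes at most
\[
\theta\int_{r_2}^{r_0}\Bigl(1+\frac\rho r\Bigr)^m(1+Cr)\frac{dr}{r}
\leq\theta\log\frac1{r_2}+C\leq\frac12\log I+C.
\]
Since $I$ is bounded below, \eqref{eq:claim} follows in every case.

Finally choose $\tau>0$ with $(c_n-\tau\bar f)\mu(F)\geq n^2/2$, and let
\[
U=U_0+\tau\bigl(U_1+\sup|U_1|\bigr).
\]
Then $0\leq U\leq U_0+C$, and \eqref{eq:potentials} gives
$\Delta_{\Sn^n}U\geq n^2/2+\tau I$. The lemma follows from
\eqref{eq:claim}.
\end{proof}

\subsection{A maximum principle on parallel hypersurfaces}

Suppose now that $N$ omits a set $E$ as in Lemma~\ref{lem:barrier}, and that
\eqref{eq:det} holds on $\Omega$. Define
\[
W=e^{2U\circ N}|K|.
\]
This function is continuous on $M$, vanishes off $\Omega$, and satisfies
$W\geq|K|$. Since $N:(\Omega,\gamma)\to\Sn^n$ is a local isometry,
\begin{equation}
\Delta\log W\geq2\delta e^{2U\circ N}=\frac{2\delta W}{|K|}
\qquad\text{on }\Omega.
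\label{eq:W}
\end{equation}

\begin{lemma}\label{lem:max}
Let $t\geq0$, and let $\mathcal O\subset M$ be an open set on which
$X_t=X+tN$ is an immersion, with induced metric $g_t$. Assume that the
principal curvatures of $X_t$ are at most $k$ in absolute value, that
$t\leq|B|$ on $\mathcal O\cap\Omega$, and that the closed ball of radius $L$
about $q$ in $(\mathcal O,g_t)$ is compact. Then
\[
W(q)\leq\frac{16(n+2)}{\delta}\cdot\frac{1+kL}{L^2}\,
\sup_{\mathcal O}|\sigma_{n-2}|.
\]
\end{lemma}

\begin{proof}
On $\mathcal O\cap\Omega$ we have $dX_t=dN\circ(B+t)$. Let $D^2$ be the
Hessian of $g_t$, and let $e_i$ be $g_t$-orthonormal eigenvectors of $B$. We
claim that, for every smooth function $\phi$,
\begin{equation}
|\nabla\phi|_\gamma^2=\sum_i(r_i+t)^2(e_i\phi)^2,
\qquad
\Delta\phi=\sum_i(r_i+t)^2D^2\phi(e_i,e_i).
\label{eq:nodrift}
\end{equation}
The first formula holds because the vectors $(r_i+t)e_i$ are
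$\gamma$-orthonormal. The two sides of the second formula thus have the same
principal part, so their difference is $Z\phi$ for some vector field $Z$.
Apply both sides to $X_t$. The left side is $-ntN$ by \eqref{eq:harmonic},
and the right side is normal by the Gauss formula. Hence $dX_t(Z)$ is both
tangent and normal, and $Z=0$.

We may assume $W(q)>0$. Let $s$ be the $g_t$-distance from $q$, and put
$\eta=1-s^2/L^2$. The function $\eta^2W$ attains its maximum over
$\{s\leq L\}$ at a point $x\in\Omega$ with $s(x)<L$. By the Gauss equation,
the sectional curvatures of $g_t$ are at least $-k^2$. Hessian comparison
gives
\[
D^2s^2\leq2(1+kL)g_t.
\]
If $x$ is a cut point of $q$, this holds in the sense of upper support
functions, which is enough for the computation below \cite{Calabi}. Since
$|r_i+t|\leq2|B|$, formula \eqref{eq:nodrift} yields
\[
-\Delta\eta\leq\frac{8n(1+kL)}{L^2}|B|^2,
\qquad
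|\nabla\eta|_\gamma^2\leq\frac{16}{L^2}|B|^2.
\]
At $x$ we have $\Delta\log(\eta^2W)\leq0$. Together with \eqref{eq:W} and
$\eta\leq1$, this gives
\[
\frac{2\delta W}{|K|}
\leq-\frac{2\Delta\eta}{\eta}+\frac{2|\nabla\eta|_\gamma^2}{\eta^2}
\leq\frac{16(n+2)(1+kL)}{L^2\eta^2}|B|^2.
\]
Multiply by $\eta^2|K|$, and use \eqref{eq:B} and $W(q)\leq(\eta^2W)(x)$.
\end{proof}

\section{The curvature estimate and the general measure bound}

\subsection{Proof of the curvature estimate}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By Lemmas~\ref{lem:cone} and~\ref{lem:det}, inequality \eqref{eq:det} holds
on $\Omega$, so Lemma~\ref{lem:max} is available. Put $w=W^{1/n}$. Since
$|K|^{1/n}\leq w$, it suffices to estimate $w(p)$, which we may assume to be
positive.

Let $q$ maximize $(R-d_g(p,\cdot))\,w$ on $\overline B_R(p)$, and set
\[
w_0=w(q),\qquad \rho=\tfrac12\bigl(R-d_g(p,q)\bigr),\qquad
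\mathcal O=B_\rho(q).
\]
The choice of $q$ gives
\begin{equation}
Rw(p)\leq2\rho w_0,\qquad w(p)\leq w_0,\qquad
w\leq2w_0\ \text{ on }\mathcal O.
\label{eq:pick}
\end{equation}
By Lemma~\ref{lem:cone}, all principal curvatures on $\mathcal O$ are at
least $-2w_0$. Take $t=1/(4w_0)$. Then $1+t\kappa_i\geq\frac12$, so $X_t$ is
an immersion on $\mathcal O$ with $g_t\geq g/4$. Its principal curvatures
satisfy
\[
-4w_0\leq\frac{\kappa_i}{1+t\kappa_i}\leq4w_0.
\]
On $\mathcal O\cap\Omega$ one principal curvature lies in $[-2w_0,0)$, and
hence $|B|\geq1/(2w_0)\geq t$. The closed $g_t$-ball of radius $L=\rho/4$
about $q$ lies in $\overline B_{\rho/2}(q)$, so it is compact.

We can therefore apply Lemma~\ref{lem:max} with $k=4w_0$. On $\mathcal O$ we
have $0\leq\sigma_{n-2}\leq a(2w_0)^{n-2}+b$, and so
\[
w_0^n\leq C\,\frac{1+\rho w_0}{\rho^2}\bigl(aw_0^{n-2}+b\bigr),
\]
where $C$ depends only on $n$ and $\delta$. If $\rho w_0\geq1$, this implies
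$\rho w_0\leq2C(a+bw_0^{2-n})$. Whether or not $\rho w_0\geq1$, it follows
from \eqref{eq:pick} and $n\geq2$ that
\[
Rw(p)\leq C'\bigl(1+a+b\,w(p)^{2-n}\bigr).
\]
Thus either $w(p)\leq2C'(1+a)/R$ or $w(p)^{n-1}\leq2C'b/R$.
\end{proof}

\subsection{Proof of the measure bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $E=\Sn^n\setminus N(M)$ is Borel, because $N(M)$ is
$\sigma$-compact. Suppose that $\Hm^{n-2}(E)>\Lambda_n$. Let $Q(R)$ be the
supremum in \eqref{eq:growth}, and choose $R_j\to\infty$ with
$Q(R_j)/R_j\to0$.

Fix $p\in M$. For large $j$ we have $B_{R_j/2}(p)\subset B_{R_j}(o)$, and
closed balls are compact by completeness. Apply
Theorem~\ref{thm:estimate} with $R=R_j/2$ and $a=b=Q(R_j)$. Letting
$j\to\infty$ gives $K(p)=0$.

Hence $K\equiv0$, and $A\geq0$ by Lemma~\ref{lem:cone}. Since
$\sigma_{n-1}=\sigma_n=0$, the kernel of $A$ has dimension at least two at
every point. Hartman's theorem \cite{Hartman} states that a complete
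Euclidean submanifold with nonnegative sectional curvature and relative
nullity at least $\nu$ everywhere is a cylinder with a factor $\Rr^\nu$.
It applies with $\nu=2$.
\end{proof}

\section{The scalar-flat case and optimality}

\subsection{The three-dimensional specialization}

For $n=3$ the scalar curvature is $2\sigma_2=H^2-|A|^2$. A scalar-flat
hypersurface therefore has $|A|=|H|$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
In case (i), $M$ is admissible and satisfies \eqref{eq:growth}.
Theorem~\ref{thm:main} gives $K\equiv0$.

Consider case (ii). At a point of $\Omega$ the three numbers $r_i$ are
nonzero and sum to zero. After replacing $N$ locally by $-N$ if necessary,
exactly one of them is negative. This replacement changes neither $\gamma$
nor $|K|$, so \eqref{eq:det} holds on all of $\Omega$. Fix $q\in M$, and put
$k_L=\sup_{B_{2L}(q)}|H|=o(L^{1/2})$. Lemma~\ref{lem:max}, with $t=0$,
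$\mathcal O=B_{2L}(q)$ and $k=k_L$, gives
\[
W(q)\leq C\,\frac{(1+k_LL)\,k_L}{L^2}\longrightarrow0
\qquad\text{as }L\to\infty.
\]
Again $K\equiv0$.

In both cases $\sigma_2=\sigma_3=0$, so $A$ has rank at most one and $M$ is
flat. By the theorem of Hartman and Nirenberg \cite{HN}, a complete flat
Euclidean hypersurface is a cylinder over a plane curve.
\end{proof}

The pinching condition $-K/H^3\geq c>0$ implies (i) for a suitable
orientation. Theorem~\ref{thm:scalar} therefore contains the nonexistence of
pinched entire graphs proved in \cite[Theorem B]{SilvaNeto}.

\subsection{Examples and the range of the results}

The first alternative of Theorem~\ref{thm:main} occurs in every dimension.
Let $y$ solve
\[
(n-1)yy''=1+(y')^2,\qquad y(0)=1,\quad y'(0)=0.
\]
Then $1+(y')^2=y^{2/(n-1)}$, so $y$ is defined on $\Rr$, and $y'$ increases
from $-\infty$ to $\infty$. The rotation hypersurface
\[
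\{(y(s)\omega,s):\ \omega\in\Sn^{n-1},\ s\in\Rr\}
\]
is complete. Its principal curvatures are $\kappa=y^{-n/(n-1)}$, with
multiplicity $n-1$, and $-\kappa/(n-1)$. It is admissible and has bounded
curvature, and its Gauss map omits exactly the two poles. For $n=2$ it is
the catenoid. For $n=3$ it is the Schwarzschild hypersurface $y=1+s^2/4$.

\begin{remark}[Optimality]
For $n=2$ the bound $\Lambda_2=4$ is attained by Scherk's doubly periodic
surface. For $n\geq3$ we have no noncylindrical complete example whose
omitted set has positive $\Hm^{n-2}$-measure, so we make no claim of
sharpness there.

The growth assumption enters through the identity
$|K||B|^2=2|\sigma_{n-2}|$ at the end of the proof of Lemma~\ref{lem:max}.
Without that assumption, Theorem~\ref{thm:main} says the following. If a
complete admissible hypersurface is not a cylinder and omits a set of
measure greater than $\Lambda_n$, then $\sup_{B_R(o)}\sigma_{n-2}\geq cR$
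for some $c>0$ and all large $R$. We leave open whether such a hypersurface
exists.
\end{remark}

\end{document}
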